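# n-vicinity method and Ising model in d ≥ 3: spectral density at low energies

Claude

*Autonomous unpublished manuscript*

For the Ising model on a periodic hypercubic lattice of any dimension $d\ge3$, we find the low-energy spectral density in the n-vicinities of the ground state, including its pre-exponential factor. At fixed energy it oscillates with $n$, with a period of one lattice layer. We also find the distribution of magnetization at low temperatures. Unlike that of the chain, it is not flat but forms a comb of Gaussian peaks. On a lattice of side $L$, the minima lie below the peaks by a factor $\exp(-\Theta(L^{d-2}))$.

**Key words:** *spectral density, n-vicinity method, hypercubic lattice, rigid interface, distribution of magnetization*

### 1. Introduction

The n-vicinity method sorts configurations by the number $n$ of spins in which they differ from the ground state. Within each class it replaces the unknown distribution of energies by a normal one. Kryzhanovsky and Litinskii [1] tested this replacement on the cyclic chain. They gave the exact spectral density and its asymptotic form, and traced the failure of the Gaussian approximation to the ends of the energy interval. They also found that the distribution of magnetization becomes flat at low temperature. Related exact results for the chain are in [2, 3]. The method, however, is intended for $d\ge3$.

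On a periodic lattice of side $L$ at low temperature, a small magnetization is realized by a slab with two interfaces. Binder's method for the interface tension [4] uses the resulting plateau in the distribution of magnetization. Shlosman [5] proved the leading exponential for $d=2$, and Wiese [6] derived a flat plateau from the capillary-wave model of rough interfaces. For $d\ge3$, the Wulff construction [7, 8] gives probabilities of this kind up to a factor $\exp(o(L^{d-1}))$. Borgs and Imbrie [9] obtained the exact weight of a rigid interface, but without fixing the magnetization. Layer-by-layer growth at fixed particle number has been proved for solid-on-solid models [10, 11]. We know of no earlier result that gives, for $d\ge3$, the number of two-phase Ising configurations with prescribed magnetization and energy to relative accuracy $o(1)$.

Section 2 states such a formula. Section 3 compares it with the Gaussian approximation, and Section 4 gives the distribution of magnetization. Section 5 contains the conclusions. The proofs are in four Appendixes.

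### 2. Main formulas and spectral density

**1.** Let $d\ge3$. We consider $N=L^d$ spins $s_i=\pm1$ on $(\mathbb Z/L\mathbb Z)^d$ with unit ferromagnetic coupling. A lattice layer has $A=L^{d-1}$ sites.

The n-vicinity $\Omega_n$ of the all-plus state consists of the configurations with $n$ minus spins. A bond is *broken* if its two spins differ. The number of broken bonds is even, and we denote it by $2k$. Put

$$M=\sum_i s_i=N-2n,\qquad K=\sum_{\langle ij\rangle}s_is_j=dN-4k .$$

The energy per spin is $-K/N$. The spectral density $D(n,k)$ is the number of configurations in $\Omega_n$ with $2k$ broken bonds. For $d=1$ this is the quantity found in [1].

**2.** Let $Z=\sum e^{\beta K}$. The answer involves four functions of the inverse temperature $\beta$:

- $\psi=\lim N^{-1}\ln Z$;
- the spontaneous magnetization $\mu$;
- the susceptibility of the plus phase, $\chi=\sum_j(\langle s_0s_j\rangle_+-\mu^2)$;
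- the reduced tension $\tau$ of an interface normal to an axis.

They are given by convergent low-temperature series. As $\beta\to\infty$,

$$1-\mu\simeq2e^{-4d\beta},\quad \mu'\simeq8d\,e^{-4d\beta},\quad \chi\simeq4e^{-4d\beta},\quad \psi''\simeq16d^2e^{-4d\beta},\quad \tau-2\beta\to0. \tag{1}$$

If $r$ layers are in the plus phase and the others are in the minus phase, the mean magnetization is

$$M_r=\mu A(2r-L).$$

Given $M$ and $\beta$, let $r$ be an integer for which $M_r$ is closest to $M$. Put

$$\delta=M-M_r,\qquad \rho=\frac{2r}{L}-1,\qquad \tilde\chi=\chi-\frac{(\rho\mu')^2}{\psi''}. \tag{2}$$

Thus $|\delta|\le\mu A$. If $|M|\le N/2$ and $\beta,L$ are large, then $|\rho|\le3/5$, and (1) gives $\tilde\chi\ge\chi/2$.

**3.** Fix $a\in(0,1/2)$. There is a threshold $\beta_0=\beta_0(d,a)$ such that Theorems 1 and 2 hold for every compact interval $J\subset(\beta_0,\infty)$. The positive constants $c,C$ depend only on $d,a,J$, and all error terms are uniform as $L\to\infty$.

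**Theorem 1.** *Let $|M|\le aN$, and let $\beta\in J$ solve $N\psi'(\beta)-2A\tau'(\beta)=K$. Put*

$$D_0=\frac{4dL}{\pi N\sqrt{\psi''\tilde\chi}}\;\exp\bigl(N\psi-2A\tau-\beta K\bigr). \tag{3}$$

*If $|\delta|\le\chi A/4$, then*

$$D(n,k)=D_0\exp\Bigl[-\frac{\delta^2}{2\tilde\chi N}\bigl(1+O(L^{-1})\bigr)+o(1)\Bigr]. \tag{4}$$

*For all $\delta$,*

$$C^{-1}D_0\,e^{-C\delta^2/N}\le D(n,k)\le C\,D_0\,e^{-c\delta^2/N}. \tag{5}$$

Formula (4) has relative error $o(1)$ when $\delta^2=o(NL)$. This range is much wider than the width $\sqrt N$ of a peak.

The restriction $a<1/2$ has a geometric origin. At $n=N/4$, a rod of square cross-section has the same surface as a slab.

### 3. Comparison with the Gaussian approximation

**1.** Put $x=n/N$ and $y=k/N$. In $\Omega_n$ the energy per spin has asymptotic mean $-d(1-2x)^2$ and variance $16d\,x^2(1-x)^2/N$. With $S(x)=x\ln x+(1-x)\ln(1-x)$, the Gaussian spectral function is therefore

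$$g(x,y)=-S(x)-\frac d2\Bigl(1-\frac{y}{d\,x(1-x)}\Bigr)^2 .$$

For $1/4<x<3/4$ and small $y>0$, Theorem 1 gives the true spectral function:

$$\lim N^{-1}\ln D(n,k)=\psi(\beta)-\beta\psi'(\beta),\qquad \psi'(\beta)=d-4y .$$

This leading term is the one expected from phase coexistence. It does not depend on $x$, it tends to zero as $y\to0$, and its slope $4\beta$ tends to infinity. In contrast, $g$ has a finite slope at $y=0$ and tends to $-S(x)-d/2<0$. So the edge defect found in [1] for the chain is also present in every dimension $d\ge3$.

**2.** Theorem 1 shows a second difference, which has no analogue in the chain. At fixed $k$, the density oscillates in $n$ with period $\mu A$. Midway between two peaks $\delta^2/N$ is of order $L^{d-2}$, so by (5)

$$\ln\frac{D(\text{peak})}{D(\text{midpoint})}=\Theta(L^{d-2}).$$

Even in the simple cubic lattice, the ratio is exponentially large in $L$. The Gaussian approximation, whose parameters are smooth in $x$, does not reproduce these oscillations.

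### 4. Partition function and distribution of magnetization

**1.** Let $p(M)=Z^{-1}\sum_kD(n,k)e^{\beta K}$ be the probability of the magnetization $M=N-2n$.

**Theorem 2.** *Let $\beta\in J$ and $|M|\le aN$. Put*

$$p_0=\frac{dL}{\sqrt{2\pi\chi N}}\;e^{-2A\tau}. \tag{6}$$

*If $|\delta|\le\chi A/4$, then*

$$p(M)=p_0\exp\Bigl[-\frac{\delta^2}{2\chi N}\bigl(1+O(L^{-1})\bigr)+o(1)\Bigr]. \tag{7}$$

*For all $\delta$,*

$$C^{-1}p_0\,e^{-C\delta^2/N}\le p(M)\le C\,p_0\,e^{-c\delta^2/N}. \tag{8}$$

Since $Z=2e^{N\psi}(1+o(1))$, this also gives the partition function at fixed magnetization.

**2.** The distribution does not flatten. Every peak in the range has mass $\frac12dLe^{-2A\tau}(1+o(1))$. Given $|M|\le aN$, the magnetization lies within $O(\sqrt N)$ of some $M_r$ with high probability. Such values form a fraction $O(L^{1-d/2})$ of all values. Hence the total variation distance from the uniform distribution tends to one.

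The centre of the distribution depends on the parity of $L$. For even $L$ it is a peak, and $p(0)=p_0(1+o(1))$. For odd $L$ it lies midway between peaks, and $p(\pm1)=p_0\exp(-\Theta(L^{d-2}))$.

Finally, let $p_{\min}$ be the minimum of $p$ over $|M|\le aN$. The estimate $-\ln p_{\min}/(2A)$ of the interface tension then exceeds $\tau$ by a term of order exactly $1/L$.

### 5. Discussion and conclusions

We have extended the asymptotic spectral density and the distribution of magnetization of [1] from the chain to low energies in all dimensions $d\ge3$. In the chain, a domain wall moves by one site at no cost, and this makes the distribution flat. A rigid interface moves at no cost only by a whole layer, which changes $M$ by $2\mu A$. The bulk fluctuations, of order $\sqrt N$, are too small to fill the gaps.

Between the peaks we determine the order of the exponent but not its constant. By analogy with [10, 11], we expect a partial layer to form there. The threshold $\beta_0$ is not explicit, and we make no claim about rough interfaces or the critical region.

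## APPENDIX 1

This appendix treats the pure phases.

**1. Conventions.** The constants $c_d,C_d$ depend only on $d$. Put $\varepsilon=(1/2-a)/10$ and $\kappa=\varepsilon/(100d)$. We choose, in this order:

- a number $\zeta>0$, small in terms of $d$ and $a$;
- the threshold $\beta_0$;
- a length $\ell=\varepsilon_1L$, where $\varepsilon_1>0$ is small in terms of $d,a,J$.

All estimates hold for large $L$ and for $\beta$ in a neighbourhood of $J$. We introduce a real field $h$ with $|h|\le1/\ell$ and use the weight $e^{\beta K+hM}$.

A *face* is the unit $(d-1)$-cube dual to a bond. The faces of the broken bonds split into *contours*, which are the components under sharing of a vertex. At most $C_d^{\,j}$ connected sets of $j$ faces contain a given vertex.

A contour $\gamma$ is *small* if its diameter in the maximum norm is less than $\ell$, and *large* otherwise. A small contour bounds a set $\operatorname{Int}\gamma$ of at most $\min(\ell|\gamma|/2,|\gamma|^2)$ sites. Flipping this set erases $\gamma$.

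We use two published results.

*Isoperimetry* [12]. A set $X\subset(\mathbb Z/L\mathbb Z)^j$ of density $t\le1/2$ has at least $2L^{j-1}\min_{1\le i\le j}i\,t^{1-1/i}$ boundary faces. Put $\iota(t)=\min(1,4t,4(1-t))$. It follows that

$$|\partial X|\ge2L^{j-1}\iota(t),\qquad |X|\le\tfrac14L|\partial X|,\qquad |X|\le\bigl(\tfrac12|\partial X|\bigr)^{j/(j-1)}. \tag{A1}$$

The first inequality holds for every density, and the other two for $t\le1/2$.

*Cluster expansion* [13]. Suppose that polymer weights satisfy

$$\sum_{P'\text{ incompatible with }P}|w(P')|\,e^{\varphi(P')+\varphi_1(P')}\le\varphi(P)$$

for some functions $\varphi,\varphi_1\ge0$. Then the logarithm of the partition function is a sum over clusters. The clusters incompatible with $P$, each multiplied by $\exp\sum\varphi_1$ over its polymers, have total absolute weight at most $\varphi(P)$.

**2. Bulk expansion.** Let $Z_\gamma^\pm$ be the partition function of $\operatorname{Int}\gamma$ when the spins touching $\gamma$ equal $\pm1$. The usual summation over nested contours turns the small contours in the phase $\pm$ into polymers. Two polymers are compatible if they do not touch, and the weights are

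$$\omega^\pm(\gamma)=e^{-2\beta|\gamma|}Z^\mp_\gamma/Z^\pm_\gamma .$$

Since $Z_\gamma^-(h)=Z_\gamma^+(-h)$, we have

$$\omega^\pm(\gamma)\le e^{-2\beta|\gamma|+2|h||\operatorname{Int}\gamma|}\le e^{-(2\beta-1)|\gamma|}.$$

The derivatives of $\ln Z^\pm_\gamma$ in $\beta$ and $h$ are cumulants of variables bounded by $C_d|\gamma|^2$. So each derivative of $\omega^\pm$ costs only a power of $|\gamma|$.

Let $\Phi^\pm(Y)$ be the sum of the cluster weights with vertex set $Y$. For every vertex $o$, and every derivative $\partial$ of order at most three (including order zero), the cluster expansion gives

$$\sum_{Y\ni o}|\partial\Phi^\pm(Y)|\,e^{c_d\beta|Y|}\le\tfrac12 . \tag{A2}$$

Dropping all $Y$ of diameter at least $\ell$ changes the logarithm of the partition function by $O(e^{-cL})$. From now on we drop them. Put

$$f(\beta,h)=d\beta+h+\sum_{Y\ni o}\Phi^+(Y)/|Y| .$$

The derivatives of $f$ up to order three are bounded uniformly in $L$, and $\Delta=f(\beta,h)-f(\beta,-h)$ satisfies $|\Delta|\le3|h|$.

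The same expansion in a box with plus boundary condition shows that, at $h=0$, the functions $f,\partial_hf,\partial_h^2f$ equal $\psi,\mu,\chi$ up to $O(e^{-cL})$. This also holds for the $\beta$-derivatives that we use. A single flipped spin contributes $e^{-4d\beta-2h}$ to $f$, and all other clusters contribute $O(e^{-(8d-4)\beta})$. This gives the bulk formulas in (1).

**3. Fixed large contours.** Let $\Gamma$ be either empty or a pair of contours that wrap around the torus. It separates a plus region $V_+$ from a minus region $V_-$.

For a vertex, let $\theta$ be the fraction of its $2^d$ adjacent sites that lie in $V_+$. Let $\theta(Y)$ be the average of $\theta$ over $Y$, and put

$$\Phi_\Gamma(Y)=\theta(Y)\Phi^+(Y)+(1-\theta(Y))\Phi^-(Y).$$

The clusters present are those that do not touch $\Gamma$. Add and subtract the others, and note that the sum of $\theta$ over all vertices is $|V_+|$. The configurations whose large contours are exactly $\Gamma$ then have total weight

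$$\exp\Bigl[|V_+|f(\beta,h)+|V_-|f(\beta,-h)-2\beta|\Gamma|-\sum_{Y\text{ touching }\Gamma}\Phi_\Gamma(Y)+O(e^{-cL})\Bigr]. \tag{A3}$$

At $h=0$, erasing the large contours shows that any given family $\Gamma$ of them has probability at most $e^{-2\beta|\Gamma|}$. So large contours occur with probability $O(e^{-cL})$, and

$$Z=2e^{N\psi}\bigl(1+O(e^{-cL})\bigr). \tag{A4}$$

## APPENDIX 2

This appendix treats one interface. We use Dobrushin's walls [14], grouped with bulk clusters as in [9, 15], and keep track of the field.

**1. Walls.** Work on the cylinder $(\mathbb Z/L\mathbb Z)^{d-1}\times\mathbb Z$ and call the last axis vertical. An *interface* $I$ is a connected set of faces bounding a set $V_+$ that contains all very high layers and no very low ones.

A column is *regular* if $V_+$ coincides with a half-space on the $3^{d-1}$ columns around it. The other columns split into components under touching, called *supports*. A *wall* $W$ is the shape of $V_+$ over one support and its neighbouring columns, up to vertical translation. Its *excess* $e(W)$ is the number of faces over the support minus the number of columns in it. Thus $|I|=A+\sum_We(W)$.

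Next to every non-regular column there is a vertical face, or else the column has three horizontal faces. Hence a support has at most $C_de(W)$ columns.

The faces of a wall are connected. Indeed, one of their components crosses every column an odd number of times, so it contains the faces over the neighbouring regular columns. Any other component would be disconnected from the rest of $I$. Hence at most $C_d^{\,e}$ walls of excess $e$ cover a given column.

Relative heights can be followed from column to column. So the walls determine $I$ up to vertical translation.

Call a wall *small* if $e(W)\le\ell$, and *big* otherwise. The support of a small wall fits in a box of side $L/10$. Its complement consists of one outer component and some holes, and the interface has constant height along the border of each of them [14].

A small wall can therefore be removed. We flatten its support at the outer height and shift the contents of each hole to match. Conversely, it can be inserted into any interface whose supports do not touch its own. Insertion changes the volume of $V_+$ by a number $v(W)$ that depends only on $W$, and $|v(W)|\le C_de(W)^2$.

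Remove all small walls of $I$. Choose the *base plane* of $I$ so that the signed volume $v_0$ of the remaining interface, measured from this plane, lies in $(-A/2,A/2]$. Applying (A1) to each layer gives

$$|v_0|\le\tfrac14L\sum_{W\text{ big}}e(W). \tag{A5}$$

The signed volume of $I$ itself is $v(I)=v_0+\sum_{W\text{ small}}v(W)$. Define

$$q(I)=\exp\Bigl[-2\beta|I|+v(I)\Delta-\sum_{Y\text{ touching }I}\Phi_I(Y)\Bigr].$$

Call $I$ *good* if all its walls are small and it stays within distance $\kappa L$ of its base plane.

**Lemma 1.** *There is a function $\sigma(\beta,h)$, even in $h$, whose derivatives up to order three are bounded uniformly in $L$. At $h=0$, the functions $\sigma$ and $\partial_\beta\sigma$ equal $\tau$ and $\tau'$ up to $O(e^{-cL})$. For a fixed base plane,*

$$\sum_{I\text{ good}}q(I)=e^{-A\sigma}\bigl(1+O(e^{-cL})\bigr)\qquad(|h|\le1/\ell), \tag{A6}$$

$$\sum_{I\text{ not good}}q(I)\le e^{-A\sigma-cL}\qquad(|h|\le1/L). \tag{A7}$$

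**2. Proof.** Write $e^{-\Phi_I(Y)}=1+(e^{-\Phi_I(Y)}-1)$ and expand the product over $Y$. Each term selects some sets $Y$ that touch $I$. The *shadow* of $Y$ consists of the columns adjacent to its vertices.

Group the walls and the selected sets according to the components of the union of supports and shadows. Call each group a polymer $P$, and call its component the support of $P$. Its size and weight are

$$\|P\|=\sum_We(W)+\sum_Y|Y|,\qquad w(P)=\prod_We^{-2\beta e(W)+v(W)\Delta}\prod_Y\bigl(e^{-\Phi_I(Y)}-1\bigr),$$

where $v(W)=0$ for big walls. Over the support of $P$, the walls of $P$ determine the interface up to a vertical shift. So $w(P)$ depends only on $P$.

For small walls, $|v(W)\Delta|\le C_de(W)$. Fix the support $X$ of a polymer and note that $|X|\le C_d\|P\|$. The sum over its walls, with weights $e^{-\beta e(W)}$, is at most $2^{|X|}$. Given the walls, the interface has at most $C_d(|X|+\sum e(W))$ vertices over $X$. By (A2), the sum over the sets $Y$ is at most the exponential of a similar quantity. Summing over connected $X$, we obtain for every column $\xi$

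$$\sum_{P\text{ covering }\xi}|w(P)|\,e^{c_d\beta\|P\|}\le1 . \tag{A8}$$

The derivatives of $w$ up to order three obey the same bound, since they cost only powers of $\|P\|$.

Call a polymer *ordinary* if it has no big wall. Let $\Xi$ be the partition function of ordinary polymers with non-touching supports. Small walls can be inserted freely, so the interfaces without big walls have total weight $e^{-2\beta A}\Xi$. Put

$$\sigma=2\beta-A^{-1}\ln\Xi .$$

By (A8) the cluster expansion applies, and it bounds the derivatives of $\sigma$. Vertical reflection combined with a spin flip shows that $\sigma$ is even in $h$. At $h=0$, clusters of size less than $c_d\ell$ do not depend on $L$. So $\sigma$ and $\partial_\beta\sigma$ converge exponentially fast. The limit of $\sigma$ is the standard wall expansion of $\tau$ [9], and $\tau-2\beta\to0$ as $\beta\to\infty$.

Next we bound the height of an interface without big walls. Over a column $\xi$ it is at most $C_d\sum e(W)$, where the sum runs over the walls that cover or surround $\xi$. Multiply the weights of these walls by $e^{e(W)}$. Only polymers within distance $C_d\|P\|$ of $\xi$ are affected, so $\ln\Xi$ changes by $O(1)$. Since $q(I)>0$, Markov's inequality applies. It shows that the interfaces of height greater than $\kappa L$ have relative weight at most $CAe^{-c_d\kappa L}$. This proves (A6).

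Finally let $|h|\le1/L$, and fix the nonempty family of polymers that contain big walls. Ordinary polymers compatible with this family can be inserted freely. Their partition function is at most $\Xi\exp(C_d\sum\|P\|)$, where the sum runs over the family. By (A5), the remaining factor $e^{v_0\Delta}$ is at most $\exp\sum\|P\|$. So the interfaces with big walls have relative weight at most

$$\exp\Bigl(\sum_{\|P\|>\ell}|w(P)|\,e^{C_d\|P\|}\Bigr)-1\le CAe^{-\ell}.$$

Together with the height bound, this proves (A7). ∎

**3. Two interfaces.** For $L/5\le r\le4L/5$, let $\mathcal S_r$ be the following set of configurations on the torus. The only large contours are two good interfaces normal to the same axis, and their base planes bound a plus slab of $r$ layers. Put

$$G_r(\beta,h)=A\bigl[rf(\beta,h)+(L-r)f(\beta,-h)-2\sigma(\beta,h)\bigr],\qquad Z_0=e^{N\psi-2A\tau}.$$

No set $Y$ touches both interfaces, so (A3) factorizes. There are $dL$ choices of the axis and of the position of the slab. By (A6),

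$$\sum_{\mathcal S_r}e^{\beta K+hM}=dL\,e^{G_r(\beta,h)}\bigl(1+O(e^{-cL})\bigr). \tag{A9}$$

For any $r=O(L)$, Taylor's formula gives

$$G_r(\beta,h)=\ln Z_0+hM_r+\tfrac12\chi Nh^2\bigl(1+O(L^{-1})\bigr)+O(e^{-cL}). \tag{A10}$$

## APPENDIX 3

This appendix bounds the configurations outside $\mathcal S_r$. They include pairs of interfaces joined by thin tubes, which an estimate of surface order cannot exclude.

**Lemma 2.** *Let $|M|\le aN$, let $r,\delta$ be as in (2), and let $0\le\lambda\le1/L$. The sum of $e^{\beta K}$ over the configurations with magnetization $M$ that lie outside $\mathcal S_r$ is at most*

$$Z_0\Bigl[\exp\bigl(-cL-\lambda|\delta|+\tfrac12\chi N\lambda^2(1+C/L)\bigr)+\exp\bigl(-\tfrac12L^{d-2}\bigr)\Bigr]. \tag{A11}$$

**1. A modified weight.** Let $F(M)=\exp(\lambda\min_j|M-M_j|)$. Write $\mathbf Z(\cdot)$ for the sum of $e^{\beta K}F(M)$ over an event. We have $1\le F\le\exp(L^{d-2})$, and flipping $m$ spins changes $F$ by a factor of at most $e^{2m/L}$.

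Put $t_0=\lfloor\kappa L\rfloor$. For each axis fix ten *bands* of $4t_0+1$ layers, with centres spaced as evenly as possible. Number the layers of a band by $|z|\le2t_0$, and call the part $|z|\le t_0/2$ its *core*. The bands contain at most $\varepsilon N$ sites in all.

Let $\mathcal U$ be the event that the sum of the spins outside all bands is at most $(a+\varepsilon)N$ in absolute value. It contains the event $|M|\le aN$, and flips inside the bands preserve it.

We discard two events, whose probabilities we estimate at $h=0$.

First, the large contours may have more than $2(1+\zeta^4)A$ faces. By the bound preceding (A4), this has probability at most $2\exp[-2(2\beta-C_d)(1+\zeta^4)A]$.

Second, the interiors of the small contours may have total volume greater than $\varepsilon N$. Any given small contours are all present with probability at most $\prod e^{-2\beta|\gamma|}$. Hence

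$$\Bigl\langle\exp\sum_\gamma|\operatorname{Int}\gamma|/\ell\Bigr\rangle\le\exp\Bigl(\ell^{-1}\sum_\gamma|\operatorname{Int}\gamma|\,e^{-(2\beta-1)|\gamma|}\Bigr)\le e^{\varepsilon N/2\ell}.$$

So the second event has probability at most $e^{-\varepsilon A/2\varepsilon_1}$.

By the choice of $\beta_0$ and $\varepsilon_1$, both probabilities are less than $e^{-(4\beta+4)A}$. Since $\tau\le2\beta+1$, the discarded events have $\mathbf Z$-weight at most $Z_0e^{-A}$.

Let $V$ be the set of minus spins that remains after all small contours are erased. On the rest of $\mathcal U$, its density $x$ lies in $[\frac14+\varepsilon,\frac34-\varepsilon]$, and $|\partial V|\le2(1+\zeta^4)A$.

**2. The set $V$ is close to a slab.** Take as vertical an axis to which the largest number of faces of $\partial V$ is normal. Let $x_z$ be the density of $V$ in layer $z$. Put

$$\alpha=\min_z x_z,\qquad \alpha'=1-\max_z x_z,\qquad u=1-\alpha-\alpha' .$$

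There are at least $2uA$ horizontal faces. By (A1) there are at least $2AL^{-1}\sum_z\iota(x_z)$ vertical faces. By the choice of axis there are fewer than $2A$ vertical faces. So some $x_z$ lies outside $[\frac14,\frac34]$, and $u\ge\varepsilon$.

Put $\bar\iota=1-\iota$. Adding the two counts and using the concavity of $\iota$, we get

$$\zeta^4u\ge u^2-(1-\alpha'-x)\,\bar\iota(\alpha)-(x-\alpha)\,\bar\iota(\alpha'). \tag{A12}$$

Suppose that $\alpha'\ge1/4$. Then $\bar\iota(\alpha')=0$ and $\bar\iota(\alpha)\le(x-\alpha)/x$. The right side of (A12) is then at least $u^2(1-1/(4x))\ge\varepsilon u^2$. For $\zeta^4<\varepsilon^2$ this contradicts $u\ge\varepsilon$. The case $\alpha\ge1/4$ is symmetric.

Thus $\alpha,\alpha'<1/4$. The right side of (A12) is linear in $x$. At $x=1/4$ it equals $\alpha^2+\alpha'^2+2\alpha(1-3\alpha')$, and at $x=3/4$ it is the same expression with $\alpha$ and $\alpha'$ exchanged. Hence $\alpha,\alpha'\le\zeta^2$, and there are at most $6\zeta^2A$ vertical faces.

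By (A1), at most $\zeta L$ layers have density in $[\zeta,1-\zeta]$. So at least $L/4$ layers have density above $1-\zeta$. Take the shortest arc of layers that contains all of them and avoids an emptiest layer.

Outside this arc there are at least $2(1-\zeta-\zeta^2)A$ horizontal faces. So inside it there are at most $6\zeta A$ faces, and all its layers have density at least $1-7\zeta$. The arc contains a whole band. The same argument applies to the complement of $V$.

We have found two parallel bands, one mostly in $V$ and the other mostly outside it. Each contains at most $6\zeta A$ faces of large contours.

**3. Removing the tubes.** Fix a band. Let $\mathcal B$ be the event that it contains at most $6\zeta A$ faces of large contours, and that one of these faces separates two sites of its core. We show that

$$\mathbf Z(\mathcal U\cap\mathcal B)\le e^{-cL}\,\mathbf Z(\mathcal U). \tag{A13}$$

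The argument is a discrete form of De Giorgi's density estimate for minimal surfaces.

Choose such a face. For $t_0\le t\le2t_0$, consider the faces of broken bonds with both ends in the layers $|z|\le t$. Let $\Sigma_t$ be the component that contains the chosen face, and let $R_t=|\Sigma_t|$. Either $\Sigma_t$ is the whole large contour, or it reaches the border of these layers. In both cases $\ell\le R_t\le6\zeta A$.

The set $\Sigma_t$ crosses every elementary square of bonds an even number of times. It also crosses every horizontal lattice line an even number of times. Otherwise it would cross all parallel lines in these layers, and would have at least $\kappa A>6\zeta A$ faces. So $\Sigma_t$ is the boundary, within the layers $|z|\le t$, of a set $X_t$.

Let $b_z$ and $\nu_z$ be the area and the perimeter of the section of $X_t$ by layer $z$. Some layer has $\nu_z\le3\zeta A/t_0$, and any two areas $b_z$ differ by at most $6\zeta A$. By (A1), after replacing $X_t$ by its complement if necessary, all $b_z$ are less than $A/2$. Then

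$$b_z\le(\nu_z/2)^{(d-1)/(d-2)},\qquad |X_t|\le LR_t/4,\qquad R_t-R_{t-1}\ge\nu_t+\nu_{-t}.$$

Suppose that $b_t+b_{-t}>R_t/2$ for every $t\in(t_0,2t_0]$. Then $R_t-R_{t-1}\ge\frac12R_t^{(d-2)/(d-1)}$, so $R_t^{1/(d-1)}$ grows by at least $1/(2d)$ at each step. This gives $R_{2t_0}\ge(t_0/2d)^{d-1}>6\zeta A$, which is impossible.

Hence $b_t+b_{-t}\le R_t/2$ for some $t$. Flip $X_t$. This removes $R_t$ broken bonds and creates at most $R_t/2$. It preserves $\mathcal U$ and multiplies the $\mathbf Z$-weight by at least $e^{(\beta-1)R_t}$. To undo the flip it suffices to know $t$, $\Sigma_t$ and the side that was flipped. For $R_t=R$ there are at most $CLN\,C_d^R$ possibilities. Summing over $R\ge\ell$ proves (A13).

**4. Exactly two interfaces.** Let $\mathcal T$ be the following event. The only large contours are two interfaces normal to the same axis, they have at most $3A$ faces together, and on both sides they are separated by at least $\kappa L/2$ layers.

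Take a configuration in $\mathcal U$ that was not discarded in step 1 and lies in none of the events $\mathcal B$. By step 2, one core lies in $V$ and a parallel core lies outside $V$.

In each of the two regions between these cores, every large contour either is an interface or bounds a subset of the region. The number of interfaces in each region is odd. Every interface has at least $A$ faces, so this number is one.

Erase each remaining large contour $\gamma$ by flipping its smaller side. By (A1), this flips at most $L|\gamma|/4$ spins, so the weight grows by at least $e^{(2\beta-1)|\gamma|}$. The result lies in $\mathcal T$. Summing over nonempty families of erased contours gives at most $e^{-cL}\mathbf Z(\mathcal T)$. Thus

$$\mathbf Z(\mathcal U\setminus\mathcal T)\le Z_0e^{-A}+e^{-cL}\mathbf Z(\mathcal U)+e^{-cL}\mathbf Z(\mathcal T).$$

Since $\mathbf Z(\mathcal U)\le\mathbf Z(\mathcal U\setminus\mathcal T)+\mathbf Z(\mathcal T)$, it follows that

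$$\mathbf Z(\mathcal U\setminus\mathcal T)\le e^{-cL}\bigl(\mathbf Z(\mathcal T)+Z_0\bigr). \tag{A14}$$

**5. End of the proof of Lemma 2.** Lift the two interfaces of a configuration in $\mathcal T$ to the cylinder, with the plus phase between them and the lower one meeting a fixed period. Let their base planes be at heights $z$ and $z+j$. Since $|v(I)|\le A/2+C_d\ell|I|$, both $z$ and $j$ are $O(L)$.

Fix the axis, $z$ and $j$, and let $h=\pm\lambda$. By (A3), Lemma 1 and (A10), the sum of $e^{\beta K+h(M-M_j)}$ over these configurations is at most

$$B=C\,Z_0\exp\bigl(\tfrac12\chi N\lambda^2(1+C/L)\bigr). \tag{A15}$$

The part in which some interface is not good is at most $e^{-cL}B$.

Now use $F(M)\le\sum_\pm e^{\pm\lambda(M-M_j)}$. We get $\mathbf Z(\mathcal T)\le CL^2B$. With (A14), the configurations in $\mathcal U$ that lie outside $\mathcal T$, or have an interface that is not good, have $\mathbf Z$-weight at most $e^{-cL}B$. Dividing by $F(M)=e^{\lambda|\delta|}$ gives the first term of (A11).

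The remaining configurations outside $\mathcal S_r$ lie in $\mathcal T$ and have $j\ne r$. For them $|M-M_j|\ge\mu A$. By (A15) with $\lambda=1/L$, their weight is at most $CL^2Z_0\exp[-(\mu-\chi)L^{d-2}]$. By (1), this is less than the second term of (A11). ∎

## APPENDIX 4

This appendix completes the proofs. We pass from a central to a local limit theorem as Dobrushin and Tirozzi did [16].

**1. Local limit theorem.** Consider the probability on $\mathcal S_r$ proportional to $e^{\beta K+hM}$, where $|h|\le1/(2\ell)$. The Hessian of $G_r$ is $N(H+O(L^{-1}))$, where

$$H=\begin{pmatrix}\psi''&\rho\mu'\\ \rho\mu'&\chi\end{pmatrix},\qquad \det H=\psi''\tilde\chi>0 .$$

Shift $(\beta,h)$ in (A9) by $O(N^{-1/2})$, which is allowed because $\sqrt N\gg L$. We find that the moment generating function of $N^{-1/2}\bigl((K,M)-\nabla G_r\bigr)$ approaches that of a centred normal vector with covariance $H$.

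Next we bound the characteristic function. Fix the axis and the base planes. Place $c_dN$ disjoint cubes of side 7 in the plus slab, away from the interfaces. In each cube mark the three central sites of the central row. Call a cube *free* if all its unmarked spins are equal.

Erasing small contours preserves $\mathcal S_r$. So any given small contours are all present with probability at most $\prod e^{-(2\beta-1)|\gamma|}$. Hence

$$\Bigl\langle\exp\sum_{\gamma\text{ small}}|\gamma|\Bigr\rangle\le\exp\sum_\gamma e^{-(2\beta-2)|\gamma|}.$$

The exponent on the right is an arbitrarily small multiple of $N$ when $\beta_0$ is large. A cube that is not free contains a broken bond. So, with probability $1-O(e^{-cN})$, at least half of the cubes are free.

Condition on all spins except the marked spins of the free cubes. The marked triples are then independent and unconstrained. Relative to a constant cube, each triple changes $(n,k)$ by

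$$(0,0),\qquad(\pm1,d),\qquad(\pm2,2d-1),\qquad(\pm2,2d)$$

with probabilities bounded below. Here the sign is the common value of the unmarked spins. These vectors generate $\mathbb Z^2$. Therefore

$$\bigl|\langle e^{i(t_1n+t_2k)}\rangle\bigr|\le e^{-cN(t_1^2+t_2^2)}+Ce^{-cN},\qquad |t_1|,|t_2|\le\pi .$$

Fourier inversion and dominated convergence now give the local limit theorem. The lattice steps of $K$ and $M$ are 4 and 2. So for admissible values of $K$ and $M$,

$$\Pr(K,M)=\frac{4+o(1)}{\pi N\sqrt{\psi''\tilde\chi}}\quad\text{if }(K,M)=\nabla G_r;\qquad \Pr(M)=\frac{2+o(1)}{\sqrt{2\pi\chi N}}\quad\text{if }M=\partial_hG_r . \tag{A16}$$

**2. Proof of Theorem 2.** Choose $h$ so that $\partial_hG_r(\beta,h)=M$. Then

$$h=\frac{\delta}{\chi N}\bigl(1+O(L^{-1})\bigr)+O(e^{-cL}).$$

Since $|\delta|\le A$, we have $|h|\le1/(2\ell)$ when $\varepsilon_1$ is small. By (A10),

$$G_r(\beta,h)-hM=\ln Z_0-\frac{\delta^2}{2\chi N}\bigl(1+O(L^{-1})\bigr)+o(1).$$

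By (A4), (A9) and (A16), the contribution of $\mathcal S_r$ to $p(M)$ equals the right side of (7) for every $\delta$. This proves the lower bound in (8).

If $|\delta|\le\chi A$, apply Lemma 2 with $\lambda=|\delta|/(\chi N)$. In this range $\delta^2/(2\chi N)\le\chi L^{d-2}/2$, so the second term of (A11) is absorbed by the first. Relative to $\mathcal S_r$, the other configurations contribute at most $\exp(-cL+C\delta^2/(NL))$. This proves (7), and the upper bound in (8) in this range.

If $|\delta|>\chi A$, take $\lambda=1/L$. Then (A11) is at most $2Z_0e^{-|\delta|/3L}$. Since $|\delta|/L\ge\delta^2/N\ge cL$, all powers of $L$ can be absorbed into the exponent. This completes the proof of (8). ∎

**3. Proof of Theorem 1.** By the choice of $\beta$, we have $\nabla G_r(\beta,0)=(K,M_r)+O(e^{-cL})$. The matrix $H$ is uniformly positive definite. So the equation $\nabla G_r(\beta_1,h)=(K,M)$ has a solution with

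$$(\beta_1-\beta,\;h)=\frac{\delta}{\tilde\chi N}\Bigl(-\frac{\rho\mu'}{\psi''},\;1\Bigr)+O\Bigl(\frac{|\delta|}{NL}+e^{-cL}\Bigr).$$

Again $|h|\le1/(2\ell)$ when $\varepsilon_1$ is small. Taylor's formula gives

$$\Lambda:=G_r(\beta_1,h)-\beta_1K-hM=\ln Z_0-\beta K-\frac{\delta^2}{2\tilde\chi N}\bigl(1+O(L^{-1})\bigr)+o(1).$$

By (A9) and (A16), the number of configurations in $\mathcal S_r$ with the given $(n,k)$ is

$$\frac{4dL\,(1+o(1))}{\pi N\sqrt{\psi''\tilde\chi}}\;e^{\Lambda}.$$

This equals the right side of (4) for every $\delta$, and it proves the lower bound in (5).

Let $|\delta|\le\chi A/4$. Then $|h|\le1/L$. At the inverse temperature $\beta_1$,

$$M-M_r(\beta_1)=\chi Nh\bigl(1+O(L^{-1})\bigr)+O(e^{-cL}),$$

so the nearest peak still has index $r$. Apply Lemma 2 at $\beta_1$ with $\lambda=|h|$, multiply by $e^{-\beta_1K}$, and use (A10). The number of configurations outside $\mathcal S_r$ with the given $(n,k)$ is then at most

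$$\exp\bigl(\Lambda-cL+C\delta^2/(NL)\bigr).$$

This proves (4), and the upper bound in (5) in this range.

For $|\delta|>\chi A/4$, use $D(n,k)\le e^{-\beta K}Z\,p(M)$ together with (8). Since $\delta^2/N\ge cL$, the powers of $L$ can again be absorbed, and the upper bound in (5) follows. ∎

### References

1. B.V. Kryzhanovsky, L.B. Litinskii, *n-vicinity method and 1D Ising model*, arXiv:1811.08703.
2. T. Antal, M. Droz, Z. Rácz, J. Phys. A **37** (2004) 1465.
3. D. Dantchev, J. Rudnick, *Exact expressions for the partition function of the one-dimensional Ising model in the fixed-M ensemble*, arXiv:2207.01134.
4. K. Binder, Phys. Rev. A **25** (1982) 1699.
5. S.B. Shlosman, Commun. Math. Phys. **125** (1989) 81.
6. U.-J. Wiese, *Capillary waves in Binder's approach to the interface tension*, arXiv:hep-lat/9209006.
7. T. Bodineau, Commun. Math. Phys. **207** (1999) 197.
8. R. Cerf, Á. Pisztora, Ann. Probab. **28** (2000) 947.
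9. C. Borgs, J.Z. Imbrie, Commun. Math. Phys. **145** (1992) 235.
10. T. Bodineau, R.H. Schonmann, S. Shlosman, *3D crystal: how flat its flat facets are?*, arXiv:math-ph/0401010.
11. D. Ioffe, S. Shlosman, *Formation of facets for an effective model of crystal growth*, arXiv:1704.06760.
12. B. Bollobás, I. Leader, Combinatorica **11** (1991) 299.
13. R. Kotecký, D. Preiss, Commun. Math. Phys. **103** (1986) 491.
14. R.L. Dobrushin, Theory Probab. Appl. **17** (1972) 582.
15. P. Holický, R. Kotecký, M. Zahradník, J. Stat. Phys. **50** (1988) 755.
16. R.L. Dobrushin, B. Tirozzi, Commun. Math. Phys. **54** (1977) 173.
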